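\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\H{\mathbb H}
\def\Sph{\mathbb S}
\def\eps{\varepsilon}
\def\inv{^{-1}}
\def\1{\mathbf 1}
\def\Ad{\operatorname{Ad}}
\def\hgt{\operatorname{ht}}
\def\ps{\mu^{\operatorname{PS}}}
\def\br{m^{\operatorname{BR}}}
\def\bms{m^{\operatorname{BMS}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Joinings and limit sets]{On joining classification in infinite volume by rescaling limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Warren's classification of horospherical joinings of Burger--Roblin measures on infinite volume quotients of $\operatorname{SO}(n,1)^\circ$. We show directly that the two limit sets, viewed from a typical point of a joining, are translates of one another. The proof applies to all Zariski dense geometrically finite groups of infinite covolume, with no condition on the cusps or the critical exponents.
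\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The joinings of horocycle flows on surfaces of finite area were determined by Ratner \cite{Ratner}. In infinite volume, Flaminio and Spatzier \cite{FS} adapted her methods to equivariant maps, and Mohammadi and Oh \cite{MO} classified horospherical joinings for geometrically finite hyperbolic manifolds of dimension $n=2,3$. Warren \cite[Theorem 1.4]{Warren} obtained the classification in every dimension, for groups that are convex cocompact or that have only cusps of full rank and critical exponent above $n-\frac54$. Our purpose is to give a simpler proof of Warren's theorem. It turns out not to need these restrictions.

Let $n\ge2$, let $G=\operatorname{SO}(n,1)^\circ$, and let $U<G$ be a horospherical subgroup. Our standing hypothesis is that
\begin{center}
$\Gamma_1,\Gamma_2<G$ are discrete, Zariski dense, geometrically finite,\\ and not lattices.
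\end{center}
Put $X_i=\Gamma_i\backslash G$ and $X=X_1\times X_2$. Each $X_i$ carries a $U$-invariant Burger--Roblin (BR) measure $\br_i$; see \S\ref{sec;br}. We write $\Delta(g)=(g,g)$.

\begin{definition}
A \emph{$U$-joining} is a locally finite $\Delta(U)$-invariant Borel measure on $X$ whose image in $X_i$ is $c_i\br_i$ for some $0<c_i<\infty$, $i=1,2$. It is \emph{ergodic} if it is ergodic for $\Delta(U)$.
\end{definition}

\begin{definition}[\cite{MO}]
Let $g_0\in G$ be such that $\Gamma_0=g_0\inv\Gamma_1g_0\cap\Gamma_2$ has finite index in both $g_0\inv\Gamma_1g_0$ and $\Gamma_2$, and let $u\in U$. The image of the BR measure of $\Gamma_0\backslash G$ under
\[\Gamma_0g\mapsto(\Gamma_1g_0gu,\Gamma_2g)\]
is a $U$-joining, called a \emph{finite cover self-joining}.
\end{definition}

\begin{theorem}\label{thm;main}
Every ergodic $U$-joining is a finite cover self-joining. A $U$-joining exists if and only if $\Gamma_2$ is commensurable with a conjugate of $\Gamma_1$.
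\end{theorem}

The proofs in \cite{MO,Warren} follow Ratner. They use polynomial divergence to show that a joining has finite fibers, and then show that the resulting set-valued map commutes with larger and larger subgroups of $G$. In \cite{Warren} this requires equidistribution of horospheres, a ratio ergodic theorem, the shadow lemma, and estimates for the Patterson--Sullivan (PS) measure near varieties. We use none of these. In particular, the rigidity theorems for equivariant maps \cite[Theorems 1.1 and 3.1]{Warren} are neither used nor reproved here.

Our starting point is that a point $x=\Gamma g$ determines a copy $L_x=g\inv\Lambda(\Gamma)$ of the limit set in $\R^{n-1}\cup\{\infty\}$. If $(x_1,x_2)$ is typical for a joining, Fubini's theorem shows that most points of $L_{x_1}$ in a ball of large radius $T$ lie within a bounded distance of $L_{x_2}$, and vice versa. Shrinking this picture by the factor $T$ and passing to a limit gives a M\"obius map taking one limit set onto the other. The error at scale $T$ is $O(1/T)$, which is small enough to undo the rescaling and conclude that $L_{x_1}$ is a translate of $L_{x_2}$. The theorem follows because the stabilizer of a limit set is discrete. The argument depends on the limit sets being proper subsets of the sphere, and says nothing about lattices.

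Several of these ideas have precedents. That the PS measure governs the return times of a horosphere is the content of the equidistribution theorems in \cite{Schapira,MO}, and Fisher \cite{Fisher} treated the return times of an infinite measure system as a fractal seen at large scales. Blowing up at a density point is a familiar route to rigidity for fractals; see Hochman \cite{Hochman}. Theorem \ref{thm;rigidity} is close in spirit to the instability theorems of Elekes, Keleti and M\'ath\'e for self-similar sets \cite{EKM}. Corollary \ref{cor;stab}(1) is classical, cf.\ Greenberg \cite{Greenberg}, and the proof of Lemma \ref{lem;isolated} uses the accessibility argument of control theory \cite{Krener}. Lemmas \ref{lem;palm} and \ref{lem;transport} are standard computations of Palm theory \cite{Mecke}.

In \S\ref{sec;prelim} we fix notation and list the background results that we use. In \S\ref{sec;rigidity}, which concerns a single group, we show that a M\"obius map near the identity that nearly preserves the limit set is correspondingly close to the identity. In \S\ref{sec;joinings} we prove Theorem \ref{thm;main}.

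\section{Preliminaries and notation}\label{sec;prelim}

We use the upper half-space model of $\H^n$, with base point $o=(0,1)$. Then $G$ acts by M\"obius maps on $\Sph=\R^{n-1}\cup\{\infty\}$. For $t\in\R^{n-1}$ and $r>0$, let
\[u_t(\xi)=\xi+t,\qquad a_r(\xi)=r\xi,\qquad\text{so that}\quad u_ta_r=a_ru_{t/r}.\]
We take $U=\{u_t\}$ and $A=\{a_r\}$, and we let $M$ be the group of rotations of $\R^{n-1}$ about $0$. We also use the following notation.
\begin{itemize}
\item $g^+=g(0)$ and $g^-=g(\infty)$.
\item $d$ is the Euclidean distance on $\R^{n-1}$, $B_r$ is the open ball of radius $r$ about $0$, and $|B_r|$ is its volume.
\item $d_\Sph$ is the distance on $\Sph$ for the round metric $|dt|/(1+|t|^2)$.
\item $|g'(t)|$ is the conformal factor of $g:(\R^{n-1},d)\to(\Sph,d_\Sph)$. For $g$ in a compact set it is bounded above, uniformly in $t\in\R^{n-1}$.
\item $\mathfrak g$ is the Lie algebra of $G$, with a fixed norm. We regard its elements as vector fields on $\Sph$.
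\end{itemize}

In this section and the next, $\Gamma$ is one group satisfying the standing hypothesis, $\Lambda$ is its limit set, and $\delta$ is its critical exponent. The action of $\Gamma$ on $\Lambda$ is minimal. By geometric finiteness, the unit neighborhood of the convex hull of $\Lambda$ has finite volume modulo $\Gamma$ \cite{Bowditch}. Since $\Gamma$ is not a lattice, it follows that $\Lambda\ne\Sph$.

\subsection{PS measure}

Up to a scalar, there is a unique nonzero finite measure $\nu$ on $\Sph$ that is conformal of dimension $\delta$ for $\Gamma$ and the round metric. It has no atoms, and its support is $\Lambda$ \cite{Sullivan}. For $x=\Gamma g$, define a closed subset of $\Sph$ and a Radon measure on $\R^{n-1}$ by
\[L_x=g\inv\Lambda,\qquad d\ps_x(t)=|g'(t)|^{-\delta}\,d\nu(gt).\]
Neither depends on the representative $g$, and we also write $\ps_g$ for $\ps_x$. The support of $\ps_x$ is $L_x\cap\R^{n-1}$, and $d(t,L_x)$ means the distance from $t$ to this set. The definitions give
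\begin{align}
L_{xu_s}&=L_x-s, & \ps_{xu_s}(E)&=\ps_x(E+s),\label{eq;translate}\\
L_{xa_r}&=r\inv L_x, & \ps_{xa_r}(E)&=r^{-\delta}\ps_x(rE).\label{eq;scale}
\end{align}
They also show that $\{(x,t):t\in L_x\}$ is closed, and that $x\mapsto\ps_x(f)$ is continuous for each $f\in C_c(\R^{n-1})$. Thus, if $V$ is bounded and open, the function $x\mapsto\ps_x(V)$ is locally bounded and lower semicontinuous.

\subsection{BMS and BR measures}\label{sec;br}

The space $G/MU$ has coordinates $(g^-,s)$, where $s=\beta_{g^-}(o,go)$ and $\beta$ is the Busemann function. Let $\tau$ be the $M$-invariant lift of $e^{\delta s}\,d\nu(g^-)\,ds$ to $G/U$. The measures
\begin{equation}\label{eq;bmsbr}
d\ps_g(t)\,d\tau(gU)\qquad\text{and}\qquad dt\,d\tau(gU),
\end{equation}
in the variable $gu_t\in G$, are left $\Gamma$-invariant. They descend to the Bowen--Margulis--Sullivan (BMS) measure $\bms$ and the BR measure $\br$ on $\Gamma\backslash G$. These are the usual definitions \cite[\S2]{MO}, with the integration over the forward endpoint performed first. We use two facts:
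\begin{itemize}
\item $\bms$ is $A$-invariant and finite \cite{Sullivan};
\item $\br$ is $U$-ergodic (\cite{Burger,Roblin} for $n=2$, and \cite{Winter} for $n\ge3$).
\end{itemize}
The second is needed only to identify the joining once we know that it lives on a finite cover. A finite index subgroup of $\Gamma$ has the same $\Lambda$, $\delta$ and $\nu$, so its BMS and BR measures are the lifts of those of $\Gamma$. By Selberg's lemma, the two facts therefore hold whether or not $\Gamma$ has torsion.

\begin{lemma}\label{lem;palm}
For every Borel function $f\ge0$ on $\Gamma\backslash G$ and every $r>0$,
\[\int\!\!\int_{B_r}f(xu_t)\,d\ps_x(t)\,d\br(x)=|B_r|\,\bms(f).\]
\end{lemma}
\begin{proof}
Write $f(\Gamma g)=\sum_{\gamma\in\Gamma}\tilde f(\gamma g)$ with $\tilde f\ge0$. By \eqref{eq;translate} and \eqref{eq;bmsbr}, the left side unfolds to
\[\int_{G/U}\int_{\R^{n-1}}\int_{s+B_r}\tilde f(gu_t)\,d\ps_g(t)\,ds\,d\tau(gU).\]
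Integrating in $s$ first gives the right side.
\end{proof}

Call $x\in\Gamma\backslash G$ \emph{radial} if $xa_{T_k}$ converges for some sequence $T_k\to\infty$. The radial points form a $U$-invariant Borel set, which is $\bms$-conull by Poincar\'e recurrence. Applying Lemma \ref{lem;palm} to the indicator of its complement and letting $r\to\infty$, we see that it is also $\br$-conull.

\section{Rigidity of the limit set}\label{sec;rigidity}

We say that a sequence of Borel functions $f_k\ge0$ on $\Sph$ is \emph{$\nu$-tight} if
\[\lim_{r\to\infty}\limsup_{k\to\infty}\nu\{f_k>r\}=0.\]
The goal of this section is the following statement.

\begin{theorem}\label{thm;rigidity}
Let $p_k\to1_G$ in $G$ and $T_k\to\infty$. If the functions $\xi\mapsto T_k\,d_\Sph(p_k\xi,\Lambda)$ are $\nu$-tight, then $\|\log p_k\|=O(1/T_k)$.
\end{theorem}

We first consider maps that send $\Lambda$ into itself exactly.

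\begin{lemma}\label{lem;isolated}
The identity is an isolated point of the closed semigroup $\Sigma=\{g\in G:g\Lambda\subseteq\Lambda\}$.
\end{lemma}
\begin{proof}
Otherwise there are $\eps_k\downarrow0$ and $Y_k\to Y\ne0$ in $\mathfrak g$ with $\exp(\eps_kY_k)\in\Sigma$. Taking powers and limits gives $\exp(sY)\in\Sigma$ for all $s\ge0$. Since $\Gamma\subseteq\Sigma$, the same holds with $Y$ replaced by any element of $\Ad(\Gamma)Y$. As $\Gamma$ is Zariski dense and $\mathfrak g$ is simple, $\Ad(\Gamma)Y$ contains a basis $Z_1,\dots,Z_N$ of $\mathfrak g$. By the inverse function theorem, the products $\exp(s_1Z_1)\cdots\exp(s_NZ_N)$ with small $s_i>0$ fill an open subset of $G$.

So $\Sigma$ has nonempty interior, and hence so does $\Lambda$. By minimality, $\Lambda$ equals its interior. Since $\Sph$ is connected, this contradicts $\Lambda\ne\Sph$.
\end{proof}

\begin{corollary}\label{cor;stab}\leavevmode
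\begin{enumerate}
\item The group $\hat\Gamma=\{g\in G:g\Lambda=\Lambda\}$ is discrete, and $[\hat\Gamma:\Gamma]<\infty$.
\item If $x$ is radial and $L_x+v\subseteq L_x$ for some $v\in\R^{n-1}$, then $v=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Discreteness follows from Lemma \ref{lem;isolated}. The unit neighborhood of the convex hull of $\Lambda$ is $\hat\Gamma$-invariant. Its volume modulo $\Gamma$ is finite, and is $[\hat\Gamma:\Gamma]$ times its volume modulo $\hat\Gamma$, which is positive.

(2) Choose $T_k\to\infty$ such that the points $xa_{T_k}$ have representatives $h_k$ converging in $G$. By \eqref{eq;scale}, $h_ku_{v/T_k}h_k\inv\in\Sigma$. These elements tend to $1_G$, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;rigidity}]
Suppose the conclusion fails. Along a subsequence,
\[p_k=\exp(\eps_kY_k),\qquad Y_k\to Y\ne0,\qquad\eps_k\to0,\qquad\eps_kT_k\to\infty.\]
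We will magnify $\Lambda$ by $1/\eps_k$ at a suitable point. This turns $p_k$ into a translation and contradicts Corollary \ref{cor;stab}(2).

By tightness,
\begin{equation}\label{eq;small}
d_\Sph(p_k\xi,\Lambda)/\eps_k\to0
\end{equation}
in $\nu$-measure, hence almost everywhere along a further subsequence. By Lemma \ref{lem;isolated}, the vector field $Y$ does not vanish identically on $\Lambda$, the support of $\nu$. Egorov's theorem therefore gives a compact set $E\subseteq\Lambda$ with $\nu(E)>0$ on which $Y$ has no zero and \eqref{eq;small} holds uniformly.

Let $\tilde D$ be the Borel set of $h\in G$ such that $h^+\in E$ and
\begin{equation}\label{eq;density}
\ps_h(B_r\smallsetminus h\inv E)=o\big(\ps_h(B_r)\big)\quad\text{as }r\to0.
\end{equation}
For any $g\in G$, the set $g\inv E$ has positive $\ps_g$-measure. By the density theorem for Radon measures \cite[Corollary 2.14]{Mattila}, $gu_t\in\tilde D$ for $\ps_g$-almost every $t\in g\inv E$. So by \eqref{eq;bmsbr}, the image $D$ of $\tilde D$ in $\Gamma\backslash G$ has $\bms(D)>0$.

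Choose a compact set $K$ of radial points whose complement has BMS measure less than $\frac12\bms(D)$. By $A$-invariance, each set $\{x\in D:xa_{\eps_k}\in K\}$ has measure at least $\frac12\bms(D)$. Since $\bms$ is finite, some point lies in infinitely many of them. Passing to a subsequence, we obtain $h\in\tilde D$ such that $y_k=\Gamma ha_{\eps_k}$ converges to a radial point $y$.

Let $v\in\R^{n-1}$ be the value at $0$ of the vector field $\Ad(h\inv)Y$. It is nonzero because $h^+\in E$. We claim that $L_y+v\subseteq L_y$, which is the desired contradiction.

Let $t\in L_y\cap\R^{n-1}$, and let $V\subseteq B_m$ be an open neighborhood of $t$. Then $\liminf\ps_{y_k}(V)\ge\ps_y(V)>0$. On the other hand, by \eqref{eq;scale} and \eqref{eq;density},
\[\ps_{y_k}(B_m\smallsetminus\eps_k\inv h\inv E)=o\big(\ps_{y_k}(B_m)\big)=o(1).\]
Hence $V$ meets $\eps_k\inv h\inv E$ for all large $k$. As $V$ is arbitrary, there are $t_k\to t$ with $h(\eps_kt_k)\in E$. Taylor's formula for the flow of $\Ad(h\inv)Y_k$ gives
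\[h\inv p_kh(\eps_kt_k)=\eps_k\big(t_k+v+o(1)\big).\]
This point is within $o(\eps_k)$ of $h\inv\Lambda$, because \eqref{eq;small} is uniform on $E$ and $h\inv$ is Lipschitz near $h^+$. Dividing by $\eps_k$, we get $d(t+v,L_{y_k})\to0$. Thus $t+v\in L_y$, as claimed.
\end{proof}

\section{Joinings}\label{sec;joinings}

Let $\mu$ be a $U$-joining. We write $z=(x_1,x_2)$ for points of $X$, and $\Lambda_i,\nu_i,\delta_i,\bms_i$ for the objects attached to $\Gamma_i$. The main step is the following theorem, in which $\mu$ need not be ergodic.

\begin{theorem}\label{thm;translate}
For $\mu$-almost every $z$, there is $v\in\R^{n-1}$ such that $L_{x_1}=L_{x_2}+v$.
\end{theorem}

We first deduce the classification, and then prove Theorem \ref{thm;translate} in \S\S\ref{sec;notation}--\ref{sec;translate}.

\subsection{Proof of Theorem \ref{thm;main}}

Let $\mathcal C=\{g\in G:g\Lambda_2=\Lambda_1\}$. For $x_i=\Gamma_ig_i$,
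\begin{equation}\label{eq;C}
L_{x_1}=L_{x_2}+v\iff g_1u_vg_2\inv\in\mathcal C.
\end{equation}
By Theorem \ref{thm;translate}, $\mathcal C$ is nonempty. It is thus a coset of $\hat\Gamma_2$, so it is closed and countable. For $g_0\in\mathcal C$, both $g_0\inv\Gamma_1g_0$ and $\Gamma_2$ have limit set $\Lambda_2$. By Corollary \ref{cor;stab}(1), both have finite index in $\hat\Gamma_2$, so they are commensurable. Conversely, commensurability provides a finite cover self-joining. This proves the second assertion.

Now let $\mu$ be ergodic. For almost every $z$ the point $x_1$ is radial, so the vector $v=v(z)$ is unique by Corollary \ref{cor;stab}(2). The function $v$ is measurable, since \eqref{eq;C} is a closed condition on $(z,v)$, and it is $\Delta(U)$-invariant by \eqref{eq;translate}. Hence it is almost everywhere constant. Translating $\mu$ by $(u_v,1_G)$, we may assume that $v=0$.

By \eqref{eq;C}, $\mu$ is then carried by the countably many $\Delta(U)$-invariant sets
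\[\{(\Gamma_1g_0g,\Gamma_2g):g\in G\},\qquad g_0\in\mathcal C,\]
and so by one of them. Identify that set with $\Gamma_0\backslash G$, where $\Gamma_0=g_0\inv\Gamma_1g_0\cap\Gamma_2$. The projection to $X_2$ becomes the finite covering $\pi:\Gamma_0\backslash G\to X_2$, and the BR measure $\br_0$ of $\Gamma_0$ is the lift of $\br_2$. If $\pi$ is injective on a Borel set $E$, then
\[\mu(E)\le\mu(\pi\inv\pi E)=c_2\br_2(\pi E)=c_2\br_0(E).\]
Thus $\mu$ has a $U$-invariant density with respect to $\br_0$. The density is constant because $\br_0$ is ergodic, so $\mu$ is a finite cover self-joining.\qed

\subsection{Notation}\label{sec;notation}

In what follows, $i\in\{1,2\}$ and $j$ denotes the other index.

\subsubsection*{The function $\hgt$}
For $x=\Gamma_ig$, let $\hgt(x)$ be the hyperbolic distance from $go$ to $\Gamma_io$. This is a proper function on $X_i$, and $|\hgt(xu_t)-\hgt(x)|\le|t|$.

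\subsubsection*{The functions $\omega$ and $F$}
The marginals of $\mu$ are multiples of the BR measures, so by Lemma \ref{lem;palm} the measure $d\ps_{x_i}(t)\,d\mu(z)$ on $X\times B_1$ is finite. Consider the function $d(t,L_{x_j})$ on this space and the function $\hgt+1$ on $(X_i,\bms_i)$, for $i=1,2$. Choose $r_k\uparrow\infty$ such that each of these four functions is less than $r_k$ off a set of measure at most $2^{-k}$, and put $\omega=\sum_k\1_{[r_k,\infty)}$. Then $\omega$ is nondecreasing, $\omega(r)\to\infty$ as $r\to\infty$, the function $\omega(\hgt+1)$ is $\bms_i$-integrable, and
\[F(z)=\sum_{i=1}^2\int_{B_1}\omega\big(d(t,L_{x_j})\big)\,d\ps_{x_i}(t)\]
is $\mu$-integrable.

\subsubsection*{The set $Q$ and the constants $R,c$}
Fix a relatively compact open set $Q\subseteq X$. It suffices to prove Theorem \ref{thm;translate} for almost every $z\in Q$. By lower semicontinuity and compactness, there are $R\ge1$ and $c>0$ such that
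\begin{equation}\label{eq;Q}
c\,\1_Q(z)\le\ps_{x_i}(B_R)\qquad\text{for all }z\in X\text{ and }i=1,2.
\end{equation}

\subsubsection*{The operators $S_T$ and the functions $\Theta_{i,T}$}
Let $S_Tf(z)=\int_{B_T}f(z\Delta(u_t))\,dt$. For $z\in Q$ and $T\ge R$, put
\[\Theta_{i,T}(z)=\frac1{\ps_{x_i}(B_{5T})}\int_{B_T}\omega\big(d(t,L_{x_j})\big)\,d\ps_{x_i}(t).\]
This measures how far the points of $L_{x_i}\cap B_T$ typically are from $L_{x_j}$.

\subsection{The limit sets are translates}\label{sec;translate}

The next inequality takes the place of an ergodic theorem.

\begin{lemma}\label{lem;transport}
For every $T>0$,
\[\int_Q\frac{S_TF}{S_{2T}\1_Q}\,d\mu\le\mu(F).\]
\end{lemma}
\begin{proof}
The denominator is positive on $Q$ because $Q$ is open. By the invariance of $\mu$ and the symmetry of $B_T$, the left side equals
\[\int_XF(z)\int_{\{t\in B_T\,:\,z\Delta(u_t)\in Q\}}\frac{dt}{S_{2T}\1_Q(z\Delta(u_t))}\,d\mu(z).\]
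The inner integral is over a set of volume $S_T\1_Q(z)$. Its denominator is at least $S_T\1_Q(z)$, since $t+B_{2T}\supseteq B_T$. So the inner integral is at most $1$.
\end{proof}

\begin{lemma}\label{lem;bounded}
The integrals $\int_Q\Theta_{i,T}\,d\mu$ and $\int_Q\omega(\hgt(x_ia_T))\,d\mu(z)$ are bounded uniformly in $T\ge R$.
\end{lemma}
\begin{proof}
By \eqref{eq;translate}, \eqref{eq;Q} and Fubini's theorem,
\begin{align*}
S_{2T}F(z)&\ge|B_1|\int_{B_T}\omega\big(d(t,L_{x_j})\big)\,d\ps_{x_i}(t),\\
c\,S_{4T}\1_Q(z)&\le\int_{B_{4T}}\ps_{x_i}(s+B_R)\,ds\le|B_R|\,\ps_{x_i}(B_{5T}).
\end{align*}
Thus $\Theta_{i,T}$ is at most a fixed multiple of $S_{2T}F/S_{4T}\1_Q$, and Lemma \ref{lem;transport} gives the first bound.

For $t\in B_R$ we have $x_iu_ta_T=x_ia_Tu_{t/T}$, so $\hgt(x_ia_T)\le\hgt(x_iu_ta_T)+1$. By \eqref{eq;Q}, Lemma \ref{lem;palm} and the $A$-invariance of $\bms_i$,
\begin{align*}
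c\int_Q\omega(\hgt(x_ia_T))\,d\mu(z)&\le\int_X\int_{B_R}\omega\big(\hgt(x_iu_ta_T)+1\big)\,d\ps_{x_i}(t)\,d\mu(z)\\
&=c_i|B_R|\int\omega(\hgt+1)\,d\bms_i<\infty.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;translate}]
By Lemma \ref{lem;bounded} and Fatou's lemma, almost every $z\in Q$ satisfies
\[\liminf_{T\to\infty,\ T\in\N}\ \sum_{i=1}^2\Big(\omega(\hgt(x_ia_T))+\sum_{m\ge1}2^{-m}\Theta_{i,mT}(z)\Big)<\infty.\]
Fix such a point $z=(\Gamma_1g_1,\Gamma_2g_2)$, and a sequence $T_k\to\infty$ along which this expression is bounded. The points $x_ia_{T_k}$ stay in a compact set. After passing to a subsequence, there are $\gamma_{i,k}\in\Gamma_i$ with
\[h_{i,k}:=\gamma_{i,k}\,g_i\,a_{T_k}\to h_i\in G\qquad(i=1,2).\]
For each $m$, both $\Theta_{i,mT_k}(z)$ and $\ps_{h_{i,k}}(B_{5m})$ are bounded in $k$. Computing their product by \eqref{eq;scale}, we find constants $C_m$ such that, for all $k$,
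\begin{equation}\label{eq;moment}
\int_{B_m}\omega\big(T_k\,d(t,h_{j,k}\inv\Lambda_j)\big)\,d\ps_{h_{i,k}}(t)\le C_m.
\end{equation}
Put $q_k=h_{2,k}h_{1,k}\inv$ and $q=\lim q_k=h_2h_1\inv$.

\medskip
\textbf{Claim:} The functions $T_k\,d_\Sph(q_k\xi,\Lambda_2)$ are $\nu_1$-tight, and the functions $T_k\,d_\Sph(q_k\inv\xi,\Lambda_1)$ are $\nu_2$-tight.
\begin{proof}[Proof of claim]
By symmetry it is enough to prove the first statement. Let $\kappa$ be an upper bound for all the $|h_{i,k}'(t)|$. For $\xi=h_{1,k}(t)$ we have
\[d_\Sph(q_k\xi,\Lambda_2)\le\kappa\,d(t,h_{2,k}\inv\Lambda_2)\qquad\text{and}\qquad d\nu_1(\xi)\le\kappa^{\delta_1}\,d\ps_{h_{1,k}}(t).\]
So \eqref{eq;moment} and Markov's inequality give, for large $r$,
\[\nu_1\{\xi:T_k\,d_\Sph(q_k\xi,\Lambda_2)>\kappa r\}\le\frac{\kappa^{\delta_1}C_m}{\omega(r)}+\nu_1(\Sph\smallsetminus h_{1,k}B_m).\]
For large $k$, the last term is at most $\nu_1(\Sph\smallsetminus h_1B_{m/2})$, which tends to $\nu_1(\{h_1^-\})=0$ as $m\to\infty$. Now let $k$, $r$ and $m$ tend to infinity, in that order.
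\end{proof}

Since $T_k\to\infty$ and $q_k\to q$, the claim gives $q\xi\in\Lambda_2$ for $\nu_1$-almost every $\xi$. Hence $q\Lambda_1\subseteq\Lambda_2$. In the same way $q\inv\Lambda_2\subseteq\Lambda_1$, and therefore
\[q\Lambda_1=\Lambda_2.\]
Let $p_k=q\inv q_k$, so that $p_k\to1_G$. Since $q\inv$ is Lipschitz on $\Sph$, the claim also shows that the functions $T_k\,d_\Sph(p_k\xi,\Lambda_1)$ are $\nu_1$-tight. By Theorem \ref{thm;rigidity} and the convergence of $h_{1,k}$, there is a bounded sequence $Y_k\in\mathfrak g$ such that, for large $k$,
\[h_{1,k}\inv q\inv h_{2,k}=h_{1,k}\inv p_kh_{1,k}=\exp(Y_k/T_k).\]
We undo the rescaling by conjugating with $a_{T_k}$:
\begin{equation}\label{eq;final}
g_1\inv\gamma_{1,k}\inv\,q\inv\,\gamma_{2,k}\,g_2=\exp\big(T_k\inv\Ad(a_{T_k})Y_k\big).
\end{equation}
The operators $\Ad(a_T)$ are simultaneously diagonalizable, with eigenvalues $T$, $1$ and $T\inv$, and the eigenspace for $T$ is the Lie algebra of $U$. So along a subsequence the right side of \eqref{eq;final} converges to some $u_v\in U$. The left side maps $L_{x_2}=g_2\inv\Lambda_2$ onto $L_{x_1}=g_1\inv\Lambda_1$ for every $k$. These sets are closed, so $u_v$ does the same. That is, $L_{x_1}=L_{x_2}+v$.
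\end{proof}

\end{document}
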